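\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Rat}{\mathbb{Q}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A short proof of Katriel's theorem]
{A short proof of Katriel's theorem about differentially algebraic
dependence on initial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{algebraic differential equation, differentially algebraic
function, dependence on initial values}

\begin{abstract}
Answering a question of Rubel, Katriel showed that the solutions of a
generic polynomial system are not differentially algebraic functions of
their initial values. We give a short, self-contained proof. It uses a
planar quadratic system whose long-time behaviour produces the square
roots of all positive integers.
\end{abstract}

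\maketitle

\section{Introduction}

This note gives a short proof of the theorem with which G.~Katriel
\cite{katriel} settled Problem 31 of L.A.~Rubel \cite{rubel}. An analytic
function $f$ of one variable is \emph{differentially algebraic} (DA) if
\begin{equation}
\label{da}
Q[f]:=Q(z,f(z),f'(z),\dots,f^{(n)}(z))\equiv 0
\end{equation}
for some nonzero polynomial $Q$ with complex coefficients. Rubel asked
whether the solution of an algebraic initial value problem, evaluated at
a fixed time, has to be a DA function of the initial values.

We follow the notation of \cite{katriel}. The systems
$$(P)\qquad y_k'=p_k(y_1,\dots,y_m),\qquad k=1,\dots,m,$$
with real polynomials $p_k$ of degree at most $d$ form a vector space
$\mathbf{S}(m,d)$. We call its coordinates the \emph{coefficients} of
$P$. The solution with $y(0)=r\in\Real^m$ is written $y(r;x)$, and its
maximal interval of existence is $I(P,r)$. It is analytic on the open set
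$$\Lambda(P)=\{(x,r)\;|\; r\in\Real^m,\ x\in I(P,r)\}.$$
Let $\Lambda_j(P)$ be the image of $\Lambda(P)$ under the projection
which omits $r_j$. A property is \emph{generic} if the set where it fails
has measure $0$ and is of first category.

\begin{theorem}[Katriel]
\label{main}
Let $m,d\geq 2$. A generic $P\in\mathbf{S}(m,d)$ has the following
property. For all $1\leq i,j\leq m$ and generic
$(x,r_1,\dots,r_{j-1},r_{j+1},\dots,r_m)\in\Lambda_j(P)$, the function
$$f_{ij}(z)=y_i(r_1,\dots,r_{j-1},z,r_{j+1},\dots,r_m;x)$$
is not DA.
\end{theorem}

We prove slightly more. The property holds for \emph{every} $P$ whose
coefficients are algebraically independent over $\Rat$, and $f_{ij}$ is
generically not DA on \emph{any} open interval of its domain.

The proof comes from the initial value problem
\begin{equation}
\label{spec}
u'=1+w,\qquad w'=-2uw,\qquad u(0)=0,\quad w(0)=z.
\end{equation}
As $x\to\infty$, the difference $u-x$ tends to a function $\Phi(z)$ whose
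Taylor coefficients are built from the integrals
$\int_0^\infty e^{-ks^2}ds=\frac12\sqrt{\pi/k}$. The Taylor coefficients
of a DA function lie in a finitely generated field, and such a field
cannot contain every $\sqrt{k}$. So $\Phi$ is not DA, and this is all
that is needed about any particular system.

\medskip
The only earlier proof of theorem \ref{main} known to us is the one in
\cite{katriel}. The present proof is simpler in three respects.

\noindent (i) In \cite{katriel} the first non-DA function is obtained
from the $p$-adic theorem of Sibuya and Sperber \cite{sibuya}, and the
equations are made countable in number by a theorem of Gourin and Ritt
\cite{ritt}. Here one elementary lemma, proved in full, serves both
purposes.

\noindent (ii) In \cite{katriel} that function is a blow-up time. To reach
the solution one passes to an incomplete integral, inverts it, determines
the domain of the inverse, and applies an implicit function theorem for
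DA functions \cite{singer}. Here $\Phi$ is a limit of the solution
itself, up to an additive constant, so none of these steps occurs.

\noindent (iii) The generic systems are named at the outset, so the
passage to fibres by Fubini's theorem and its category analogue is not
needed.

\medskip
Several ideas are borrowed. From \cite{katriel} we take the plan of
testing countably many analytic identities on one integrable quadratic
system, and of finding an arithmetic obstruction by termwise integration.
Passing to a limit in a differential equation shared by a family of
functions also appears there, and is credited to Johnson, Reinhart and
Rubel \cite{johnson}. Lemma \ref{coef} and its proof are classical and go
back to Hurwitz \cite{hurwitz}; see \cite{kr} for recent work on the
arithmetic of DA series. Fields generated by Taylor coefficients are a
familiar tool in transcendence proofs, for instance in \cite{bbc}. The
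passage from one special vector field to the general member of a family
has a Galois-theoretic form, due to Casale and Davy \cite{cd}, which we do
not use. Our contribution is the use of (\ref{spec}) and the shortcuts it
permits.

\medskip
Section \ref{coefsec} contains the lemma on Taylor coefficients. Section
\ref{nonda} defines $\Phi$ and shows that it is not DA, and section
\ref{const} obtains $\Phi$ from (\ref{spec}). Theorem \ref{main} is
deduced in section \ref{proof}.

\section{The Coefficient Lemma}
\label{coefsec}

The following lemma is the only property of DA functions that we use.

\begin{lemma}
\label{coef}
If $f$ is analytic and DA near $z_0$, then some finitely generated
subfield of $\Complex$ contains all the numbers $f^{(k)}(z_0)$, $k\geq0$.
\end{lemma}

\begin{proof}
After a translation, $z_0=0$ and $f=\sum a_kz^k$. Take a nonzero
$Q(z,t_0,\dots,t_n)$ of least total degree with $Q[f]=0$. It must involve
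some $t_k$, so by minimality the series $A_k=(\partial Q/\partial t_k)[f]$
are not all zero. Hence there are an integer $\nu\geq -n$ and numbers
$\alpha_0,\dots,\alpha_n$, not all zero, such that
$$z^{-k}A_k=\alpha_kz^{\nu}+O(z^{\nu+1}),\qquad 0\leq k\leq n.$$
The polynomial $\chi(N)=\sum_{k=0}^n\alpha_kN(N-1)\cdots(N-k+1)$ is then
nonzero. Choose $M>2n+\nu$ such that $\chi(N)\neq0$ for all $N\geq M$.

For $N\geq M$ put $h=\sum_{k\geq N}a_kz^k$. Since $2(N-n)>N+\nu$, Taylor's
formula for $Q$ gives
\begin{align*}
Q[f-h]&=Q[f]-\sum_{k=0}^nA_kh^{(k)}+O(z^{2(N-n)})\\
&=-\chi(N)\,a_N\,z^{N+\nu}+O(z^{N+\nu+1}).
\end{align*}
Let $K$ be the field generated by the coefficients of $Q$, the $\alpha_k$,
and $a_0,\dots,a_{M-1}$. If $a_0,\dots,a_{N-1}\in K$, then
$Q[f-h]\in K[z]$, and so $a_N\in K$. By induction $K$ contains every
$a_N$.
\end{proof}

A finitely generated field $K\subset\Complex$ is a finite extension of a
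purely transcendental extension $L=\Rat(\tau_1,\dots,\tau_e)$. This has
two standard consequences.

\noindent (a) Every sequence $\xi_1,\xi_2,\dots$ in $K$ satisfies a
relation $R(\xi_1,\dots,\xi_n)=0$, where $R$ is a nonzero polynomial with
integer coefficients. One can take $n=e+1$.

\noindent (b) $K$ contains $\sqrt p$ for only finitely many primes $p$.
Indeed, there are only finitely many fields between $L$ and $K$, whereas
the fields $L(\sqrt p)$ are distinct, because $L$ contains no irrational
algebraic number.

\section{A function which is not differentially algebraic}
\label{nonda}

The map $w\mapsto\zeta=we^w$ is invertible near $0$, so the relation
\begin{equation}
\label{defv}
V(we^w)=\frac{w}{1+w}
\end{equation}
defines a holomorphic function $V(\zeta)=\sum_{k\geq1}c_k\zeta^k$ near
$0$. For small $z$ we set
\begin{equation}
\label{defphi}
\Phi(z)=\int_0^\infty V\bigl(ze^ze^{-s^2}\bigr)\,ds.
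\end{equation}

\begin{lemma}
\label{nda}
The function $\Phi$ is holomorphic near $0$ and is not DA.
\end{lemma}

\begin{proof}
As in Lagrange inversion, we substitute $\zeta=we^w$ and
$d\zeta=(1+w)e^w\,dw$ to get
$$c_k=\Res_{\zeta=0}\frac{V(\zeta)\,d\zeta}{\zeta^{k+1}}
=\Res_{w=0}\frac{e^{-kw}\,dw}{w^k}=\frac{(-k)^{k-1}}{(k-1)!}.$$
Thus each $c_k$ is a nonzero rational number. For small $z$, absolute
convergence allows termwise integration in (\ref{defphi}), which gives
$$\Phi(z)=\sum_{k\geq1}b_k(ze^z)^k,\qquad
b_k=\frac{c_k}{2}\sqrt{\frac{\pi}{k}}.$$
So $\Phi$ is holomorphic near $0$, and its $k$-th Taylor coefficient is
$b_k$ plus a rational linear combination of $b_1,\dots,b_{k-1}$. A field
containing all these Taylor coefficients therefore contains every $b_k$,
and hence every $\sqrt k=c_kb_1/b_k$. By (b) it is not finitely
generated, and lemma \ref{coef} shows that $\Phi$ is not DA.
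\end{proof}

\section{Construction of a differential equation with a non-DA limit}
\label{const}

Let $u(z;x)$, $w(z;x)$ be the solution of (\ref{spec}).

\begin{theorem}
\label{limit}
For all sufficiently small real $z$, the solution of (\ref{spec}) exists
for all $x\geq0$, and for every $k\geq1$,
$$\lim_{x\to\infty}\partial_z^ku(z;x)=\Phi^{(k)}(z),\qquad
\lim_{x\to\infty}\partial_z^kw(z;x)=0.$$
\end{theorem}

\begin{proof}
First let $z$ be complex with $|z|<\frac12$, and let $x$ increase from
$0$. As long as $|w|\leq\frac12$, the first equation gives
$\operatorname{Re}u\geq x/2$ and $|u|\leq 3x/2$, and the second then gives
\begin{equation}
\label{decay}
|w(z;x)|=|z|\exp\Bigl(-2\int_0^x\operatorname{Re}u(z;t)\,dt\Bigr)
\leq|z|\,e^{-x^2/2}.
\end{equation}
Hence $|w|$ never reaches $\frac12$, and the solution exists and satisfies
(\ref{decay}) for all $x\geq0$. It is holomorphic in $z$, and as
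$x\to\infty$,
$$w(z;x)\to0,\qquad u(z;x)-x\to\int_0^\infty w(z;t)\,dt,$$
uniformly for $|z|<\frac12$. By Weierstrass's theorem all $z$-derivatives
converge as well.

It remains to identify the last integral for small real $z$. By
(\ref{spec}) the derivative of $we^{w+u^2}$ is zero, so
$we^w=ze^ze^{-u^2}$. Also $|w|\leq|z|$, so (\ref{defv}) applies, and $u$
increases from $0$ to $\infty$. Taking $u$ as the variable of integration,
we obtain
\[
\int_0^\infty w\,dt=\int_0^\infty\frac{w}{1+w}\,du
=\int_0^\infty V\bigl(ze^ze^{-u^2}\bigr)\,du=\Phi(z).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}
\label{proof}

Fix $m,d\geq2$ and $1\leq i,j\leq m$. Let $\mathcal{R}$ be the countable
set of nonzero polynomials $R(t_1,\dots,t_n)$ with integer coefficients,
for all $n\geq1$. For $R\in\mathcal{R}$, $P\in\mathbf{S}(m,d)$ and
$(x,r)\in\Lambda(P)$, put
$$G_R(P,x,r)=R\bigl(\partial_{r_j}y_i(r;x),\dots,
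\partial_{r_j}^ny_i(r;x)\bigr).$$
By the chain rule, $\partial_x^ky_i(r;0)=D^kr_i$, where
$D=\sum_lp_l(r)\,\partial_{r_l}$. It follows that each
$$g_{R,k}(P,r)=\partial_x^kG_R(P,0,r),\qquad k\geq0,$$
is a polynomial over $\mathbb{Z}$ in $r$ and the coefficients of $P$.

\begin{lemma}
\label{nonzero}
For each $R\in\mathcal{R}$, at least one of the polynomials $g_{R,k}$ is
nonzero.
\end{lemma}

\begin{proof}
Suppose they all vanish. By analyticity in $x$, we then have
$G_R(P,x,r)=0$ for all $P$, all $r$ and all $x\in I(P,r)$. Choose
$l\neq j$ such that $i\in\{l,j\}$, and consider the following member of
$\mathbf{S}(m,d)$:
$$y_l'=1+y_j-y_l,\qquad y_j'=1+(1-2y_l)(y_j-y_l),\qquad
y_k'=0\quad(k\neq l,j).$$
If $r_j=z$ and the other initial values are $0$, its solution has
$y_l=u(z;x)$ and $y_j=u(z;x)+w(z;x)$. Whichever of these is $y_i$, letting
$x\to\infty$ in $G_R=0$ gives, by theorem \ref{limit},
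$$R(\Phi'(z),\dots,\Phi^{(n)}(z))=0$$
for all small real $z$. This contradicts lemma \ref{nda}.
\end{proof}

We also use the standard fact that a real-analytic function on a connected
open subset of $\Real^N$, if not identically zero, has a zero set which is
of measure $0$ and nowhere dense.

\begin{proof}[Proof of theorem \ref{main}]
Let the coefficients of $P$ be algebraically independent over $\Rat$. This
is a generic condition, since it excludes only the zero sets of countably
many nonzero polynomials. Choose $\tau\in\Real$ transcendental over the
field generated by these coefficients, and let $T=\tau+\Rat$, a countable
dense set. Write $\rho=(r_1,\dots,r_{j-1},r_{j+1},\dots,r_m)$.

For $R\in\mathcal{R}$ and $z_0\in T$, set $r_j=z_0$ and regard
$G_R(P,x,r)$ as an analytic function of $(x,\rho)$. Its domain is open. It
is also connected, since it contains the hyperplane $x=0$ and meets each
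line $\rho=\mathrm{const}$ in an interval. The function is not identically
zero. Indeed, $z_0$ and the coefficients of $P$ are algebraically
independent, so substituting them into the nonzero polynomial $g_{R,k}$ of
lemma \ref{nonzero} leaves a nonzero polynomial in $\rho$. Hence the zero
set $Z(R,z_0)$ of this function has measure $0$ and is nowhere dense, and
$$Z=\bigcup_{R\in\mathcal{R},\ z_0\in T}Z(R,z_0)$$
has measure $0$ and is of first category in $\Lambda_j(P)$.

Now suppose that, for some $(x,\rho)\in\Lambda_j(P)$, the function $f_{ij}$
is DA on an open interval. Pick $z_0\in T$ in that interval. By lemma
\ref{coef} and (a), there is an $R\in\mathcal{R}$ with
$$R\bigl(f_{ij}'(z_0),\dots,f_{ij}^{(n)}(z_0)\bigr)=0,$$
which says that $(x,\rho)\in Z(R,z_0)$. Therefore, for $(x,\rho)$ outside
$Z$, the function $f_{ij}$ is not DA on any open interval.
\end{proof}

\end{document}
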